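# The Best Constant In Payne's Inequality For The Biharmonic Operator On A Convex Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Payne proved in 1960 that the first eigenvalue of a convex clamped plate is at most $16/3$ times the square of the first eigenvalue of the corresponding membrane. We show that the best constant is $(c/\pi)^4\approx5.1388$ in every dimension, where $c^4$ is the first eigenvalue of the clamped beam of unit length. This is done by writing the membrane groundstate in terms of an amplitude and a phase, and using a test function which is separable in these two variables. The bound has an explicit remainder, which is used to identify the regions that come close to equality.

## 1. Introduction

Let $\Omega\subseteq\mathbb R^N$, $N\ge2$, be a bounded region. The first eigenvalues of the biharmonic operator and of the Laplacian, both with Dirichlet boundary conditions, are
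$$\mu_1=\inf_{0\ne f\in W^{2,2}_0(\Omega)}\frac{\|\Delta f\|_2^2}{\|f\|_2^2},\qquad \lambda_1=\inf_{0\ne f\in W^{1,2}_0(\Omega)}\frac{\|\nabla f\|_2^2}{\|f\|_2^2}.$$
Far more is known about $\lambda_1$ than about $\mu_1$, so it is useful to compare them. The inequality $\mu_1\ge\lambda_1^2$ always holds. There is no general reverse inequality, because puncturing a plane region at many points leaves $\lambda_1$ unchanged and makes $\mu_1$ large.

For convex plane regions Payne [Pay60] (see also [Pay67]) proved that
$$\mu_1\le\tfrac{16}3\lambda_1^2,\qquad \Lambda_1\le4\lambda_1,\tag{1}$$
where $\Lambda_1$ is the buckling load. His test function is the square of the membrane groundstate, and the argument extends to all dimensions. Acampora, Cristoforoni, Nitsch and Trombetti [ACNT25] recently showed that the constant $4$ may be replaced by some $C_N<4$. We know of no previous reduction of the constant $16/3$, even in the plane. The subject of this paper is its best value.

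A candidate is supplied by Owen's study [Owe97] of the rectangle $[0,h]\times[0,1]$. He proved that
$$\mu_1=c^4+2dc^2\pi^2h^{-2}+O(h^{-3})\tag{2}$$
as $h\to\infty$, where $c\approx4.73004$ is the first positive root of $\cosh c\cos c=1$ and $d\approx0.54988$. The best constant therefore lies between $c^4/\pi^4\approx5.1388$ and $16/3$. We prove that it is the former. More precisely, every bounded convex region satisfies
$$\mu_1\le\frac{c^4}{\pi^4}\,\lambda_1^2-\frac{\lambda_1}{\ell^2},\tag{3}$$
where $\ell$ is the least number such that $\Omega$ has width at most $\ell$ in each of two orthogonal directions. See theorem 8. If $w$ is the minimal width of $\Omega$, then in each dimension $\mu_1/\lambda_1^2$ approaches $c^4/\pi^4$ exactly when $w/\ell\to0$. See theorem 9.

The method is an adaptation of Owen's. For his upper bound he multiplies a profile across the rectangle by an amplitude along it. For his lower bound he collects the obstruction to separating variables into a product of two non-negative factors, and discards it. A general convex region has no suitable coordinates, so we take them from the membrane groundstate $\phi$, by writing
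$$\phi=P^{1/2}\cos t,\qquad|\nabla\phi|=\lambda_1^{1/2}P^{1/2}\sin t.$$
Our test function is $Pg(t)$, where $g$ is the groundstate of the clamped beam. Up to a divergence, its energy density exceeds the one-dimensional value by at most three products, each having one non-negative and one non-positive factor. These products are then discarded, or estimated to give the remainder in (3).

The function $P$ is that of Payne and Stakgold [PS73]. Homogeneous expressions in a function and its gradient, combined with divergence identities, have been used by Suragan [Sur26], who credits a similar construction to Tang and Zhang. He shows that the ball *minimises* $\mu_1/\lambda_1^2$ in dimensions four and five; see also [DSZ26]. That argument turns a plate function into a membrane function and leads to a quadratic form in the Hessian. We go in the opposite direction, where the energy is quartic in the Hessian, and we control it by the log-concavity of $\phi$.

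An advantage of this approach is that the dimension plays no part in the proof of (3), whose only numerical input is the enclosure $4.7300<c<4.7301$. A limitation is that it does not give the best constant for the buckling load. See note 11.

## 2. The Clamped Beam

Put $\kappa=c/\pi$, $\epsilon=(\cosh c)^{-1/2}$ and
$$g(t)=\frac{\cos\kappa t+\epsilon\cosh\kappa t}{1+\epsilon}.$$
Since $\cos c=\epsilon^2$ and $\pi/2<c/2<\pi$, the half angle formulae give
$$-\cos\tfrac c2=\epsilon\cosh\tfrac c2=\sqrt{\tfrac{1+\epsilon^2}2},\qquad \sin\tfrac c2=\epsilon\sinh\tfrac c2=\sqrt{\tfrac{1-\epsilon^2}2}.\tag{4}$$
Thus $g''''=\kappa^4g$ and $g(\pi/2)=g'(\pi/2)=0$. Let
$$\rho=-g''(0)=\kappa^2\,\frac{1-\epsilon}{1+\epsilon},\qquad\sigma=\kappa^4-\rho^2=\frac{4\kappa^4\epsilon}{(1+\epsilon)^2}.$$
The enclosure of $c$ implies that $0.13285<\epsilon<0.13287$ and
$$2.266<\kappa^2<2.267,\quad 5.138<\kappa^4<5.14,\quad1.735<\rho<1.736,\quad2.127<\sigma<2.129.\tag{5}$$

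For $0\le t\le\pi/2$ we write
$$s=\sin^2t,\qquad y=1-\cos t.$$
A prime denotes $d/dt$ and a dot denotes $d/dy$. Define
$$m=gg'''-g'g'',\qquad G=\frac g{\cos^2t},\qquad M=\frac m{\sin t\cos t}.$$
Then $m$ vanishes at $0$ and $\pi/2$, and
$$m'=\kappa^4g^2-(g'')^2=\sigma\cos\kappa t\cosh\kappa t.\tag{6}$$
The following functions will arise in section 4:
$$\begin{aligned}
L_1&=g'',&D_1&=m',\\
L_2&=(4s-2)G-s\dot G\cos t,\qquad&D_2&=12s-18s^2-sM,\\
L_3&=(4s-2)G+\dot G\cos t,&D_3&=M-24s^2,\\
L_4&=(4s-2)G,&D_4&=6s-24s^2.
\end{aligned}\tag{7}$$

**Theorem 1:**

*(i) The functions $G$ and $M$ are power series in $y$ with non-negative coefficients, convergent for $|y|<2$;*

*(ii) For $0\le t\le\pi/2$ we have $G\ge1$, $G^2\le2.04$,*
$$(2-\rho)G\le\dot G\le0.6\,G\qquad\text{and}\qquad0\le M-\sigma-\tfrac23\sigma s\le4.62\,s^2;$$

*(iii) On the same interval the functions $E_j=L_j^2-\kappa^4g^2+D_j$ satisfy*
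$$E_1=0,\qquad E_2\le-\tfrac58s,\qquad E_3\le-\tfrac54s,\qquad E_4\le-\tfrac54s.$$

**Proof of theorem 1 (i):** For complex $\zeta$, the function $u=\cos\zeta t$ is analytic in $y$ near $0$ and satisfies $y(2-y)\ddot u+(1-y)\dot u+\zeta^2u=0$. Solving in series, and then differentiating with respect to $y$, we obtain
$$\cos\zeta t=\sum_{j\ge0}y^j\prod_{r=0}^{j-1}\frac{r^2-\zeta^2}{(r+1)(2r+1)},\qquad\frac{\sin\zeta t}{\zeta\sin t}=\sum_{j\ge0}y^j\prod_{r=1}^{j}\frac{r^2-\zeta^2}{r(2r+1)}.\tag{8}$$
Both series converge for $|y|<2$.

Take $\zeta=\kappa$ and $\zeta=i\kappa$. Since $1<\kappa<2$ we find that $g=\sum g_jy^j$, where $g_j>0$ for $j\ge2$ and
$$g_0=1,\qquad g_1=-\rho,\qquad g_2=(\kappa^4-\rho)/6.$$
Both $g$ and $\dot g$ vanish at $y=1$. Hence $G=g/(1-y)^2$ is analytic for $|y|<2$, and
$$G=\sum_{j\ge2}g_j\,\frac{y^j-1+j(1-y)}{(1-y)^2}=\sum_{j\ge2}g_j\sum_{r=0}^{j-2}(j-1-r)y^r$$
has non-negative coefficients.

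Now take $\zeta=(1+i)\kappa$. By (6), $m'=\sigma\operatorname{Re}\cos\zeta t$. So (8) gives $m/\sin t=\sum m_jy^j$, where
$$m_j=\sigma\operatorname{Re}\prod_{r=1}^j\frac{r^2-2i\kappa^2}{r(2r+1)}.$$
In particular $m_0=\sigma$ and $m_1=\sigma/3$. For $j\ge2$ we have
$$\frac\pi2<\sum_{r=1}^j\arctan\frac{2\kappa^2}{r^2}<\frac\pi2+4.54\Big(\frac{\pi^2}6-1\Big)<\frac{3\pi}2,$$
the first inequality holding because $2\kappa^2>4$. Therefore $m_j<0$ for $j\ge2$.

Since $m(\pi/2)=0$ we have $\sum m_j=0$. Thus $M=(1-y)^{-1}\sum m_jy^j$ is analytic for $|y|<2$. Its $j$-th coefficient is $\sum_{r\le j}m_r=-\sum_{r>j}m_r$, which is positive. □

**Proof of theorem 1 (ii):** The series for $G$ begins $1+(2-\rho)y+G_2y^2$, where
$$G_2=3-2\rho+(\kappa^4-\rho)/6>0.095.$$
At $t=\pi/2$ we have $g''=2G$ and $g'''=6\dot G$. By (4) and (5),
$$G(\pi/2)=\frac{\kappa^2}{1+\epsilon}\sqrt{\tfrac{1+\epsilon^2}2}<1.428,\qquad\dot G(\pi/2)=\frac{\kappa^3}{3(1+\epsilon)}\sqrt{\tfrac{1-\epsilon^2}2}<0.71.$$
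By part (i), $G$ and $\dot G$ are increasing convex functions of $y\in[0,1]$. Hence $G^2\le2.04$ and
$$1+0.26y\le G\le1+0.43y,\qquad2-\rho+0.19y\le\dot G\le0.27+0.44y.$$
The bounds on $\dot G/G$ follow, since $0.43(2-\rho)<0.19$ and $0.27+0.44y\le0.6(1+0.26y)$.

By (6), $M(\pi/2)=g''(\pi/2)^2=4G(\pi/2)^2\le8.16$. Part (i) now shows that $M=\sigma+\frac43\sigma y+Ry^2$, where $0\le R\le8.16-\frac73\sigma$. Since $2y=s+y^2$,
$$M-\sigma-\tfrac23\sigma s=\big(R+\tfrac23\sigma\big)y^2.$$
It remains to observe that $8.16-\frac53\sigma<4.62$ and $y\le s$. □

**Proof of theorem 1 (iii):** The identity $E_1=0$ is (6). The three inequalities are reduced to quadratic inequalities in $s$ in the appendix. □

## 3. The Groundstate of the Laplacian

From here until theorem 8 we assume that $\Omega$ is bounded and convex with smooth boundary, and is scaled so that $\lambda_1=1$. The positive groundstate $\phi$ is smooth on $\overline\Omega$, and its gradient does not vanish on $\partial\Omega$ by Hopf's lemma. Therefore
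$$P=\phi^2+|\nabla\phi|^2,\qquad\cos t=\phi P^{-1/2}\qquad(0\le t\le\pi/2)$$
define smooth functions $P>0$ and $\cos t$ on $\overline\Omega$. If $\Omega$ were an infinite slab, $P$ would be constant and $t$ would be the distance from the central plane.

Convexity is used only through the theorem of Brascamp and Lieb [BL76] that $v=-\log\phi$ is a convex function. The eigenvalue equation becomes
$$\Delta v=1+|\nabla v|^2=\sec^2t,\tag{9}$$
so the matrix
$$B=\cos^2t\;D^2v$$
is non-negative and has trace one.

Since $\phi$ is real analytic, its critical points form a null set. All pointwise calculations below are made away from this set. There we may write $\nabla v=e\tan t$, where $e$ is a unit vector. Put $a=e\cdot Be$ and
$$p_1=|Be|^2,\quad p_2=2(a-|Be|^2),\quad p_3=|B|^2-|Be|^2,\quad p_4=1-p_1-p_2-p_3,$$
where $|B|$ is the Hilbert–Schmidt norm. For a slab $p_1=1$, and the other three numbers measure the failure of the variables to separate.

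**Lemma 2:** *The numbers $p_j$ are non-negative, and*
$$a=p_1+\tfrac12p_2,\qquad1-a=\tfrac12p_2+p_3+p_4.\tag{10}$$

**Proof:** The identities are immediate. Since $0\le B\le I$ we have $B^2\le B$, so $p_2\ge0$. In an orthonormal basis beginning with $e$, write
$$B=\begin{pmatrix}a&b^T\\b&C\end{pmatrix},\qquad C\ge0,\quad\operatorname{tr}C=1-a.$$
Then $p_3=|b|^2+|C|^2\ge0$ and $p_4=(\operatorname{tr}C)^2-|C|^2\ge0$. □

**Lemma 3:**
$$\begin{gathered}
\nabla t=Be,\qquad\nabla P=-2P\tan t\,(e-Be),\\
\operatorname{div}e=\frac{1-a}{\sin t\cos t},\qquad\Delta t=p_2\tan t+\frac{p_3}{\sin t\cos t}.
\end{gathered}$$

**Proof:** Write $T=\tan t$ and $W=\sec^2t$, so that $D^2v=WB$. Differentiating (9) gives
$$2WT\,\nabla t=\nabla W=2(D^2v)\nabla v=2WT\,Be,$$
which is the first formula. The second follows from $\log P=-2v-2\log\cos t$. The third follows from $W=\operatorname{div}(Te)=Wa+T\operatorname{div}e$.

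For the fourth we compute $\Delta W$ in two ways. Using (9) twice,
$$\Delta W=\Delta|\nabla v|^2=2|D^2v|^2+2\nabla v\cdot\nabla W=2W^2|B|^2+4WT^2a.$$
By the chain rule,
$$\Delta W=2WT\Delta t+(2W^2+4WT^2)|Be|^2.$$
Hence $T\Delta t=Wp_3+T^2p_2$. □

The important feature of the last formula is that it contains no third derivatives of $\phi$, although $t$ depends upon $\nabla\phi$.

## 4. Upper Bound on the First Eigenvalue

We regard the functions of section 2 as functions on $\overline\Omega$ by composing them with $t$. Put $k=6\sin^3t\cos t$, and define a test function and a vector field by
$$f=Pg=\phi^2G,\qquad Y=P^2\big(ke+(m-k)\nabla t\big).$$
By theorem 1 (i), $G$ and $M$ are smooth on $\overline\Omega$. So $f$ is smooth and vanishes to second order on $\partial\Omega$, whence $f\in W_0^{2,2}(\Omega)$. Writing $z=\cos t$, we have
$$Y=-6sP\phi\nabla\phi-(M-6s)P^2z\nabla z.$$
Thus $Y$ extends smoothly to $\overline\Omega$ and vanishes on $\partial\Omega$.

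**Lemma 4:** *With $L_j$ and $D_j$ as in (7),*
$$\Delta f=P\sum_{j=1}^4p_jL_j,\qquad\operatorname{div}Y=P^2\sum_{j=1}^4p_jD_j.$$

**Proof:** We have $\Delta(\phi^2)=(4s-2)P$ and $\nabla(\phi^2)=-2\phi^2e\tan t$. By lemma 3 and (10),
$$\begin{aligned}
\frac{\Delta f}P&=(4s-2)G+\cos^2t\,\big(-4aG'\tan t+p_1G''+G'\Delta t\big)\\
&=(4s-2)G+p_1\cos^2t\,(G''-4G'\tan t)-p_2G'\sin t\cos t+p_3G'\cot t.
\end{aligned}$$
The first formula follows because $\sum p_j=1$, $G'=\dot G\sin t$ and
$$g''=(G\cos^2t)''=(4s-2)G+\cos^2t\,(G''-4G'\tan t).$$

For any smooth function $F$ of $t$, lemma 3 gives
$$\operatorname{div}(P^2Fe)=P^2\Big[aF'+(1-a)\frac{(1-4s)F}{\sin t\cos t}\Big],\tag{11}$$
$$\operatorname{div}(P^2F\nabla t)=P^2\Big[p_1F'-p_2F\tan t+p_3\frac F{\sin t\cos t}\Big].\tag{12}$$
Take $F=k$ in (11). By (10) the bracket becomes
$$p_1k'+p_2(12s-24s^2)+(p_3+p_4)(6s-24s^2),$$
where we have used $k'=18s-24s^2$. Take $F=m-k$ in (12). The bracket becomes
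$$p_1(m'-k')-p_2s(M-6s)+p_3(M-6s).$$
The sum of these two expressions is $\sum p_jD_j$. □

**Theorem 5:** *Let $J=\int_\Omega P^2s(1-a)$. Then $J\ge0$ and*
$$\|\Delta f\|_2^2\le\kappa^4\|f\|_2^2-\tfrac54J.$$

**Proof:** By lemma 2 the $p_j$ form a probability vector, so $(\sum p_jL_j)^2\le\sum p_jL_j^2$. Using lemma 4, theorem 1 (iii) and (10), we see that almost everywhere
$$\begin{aligned}
(\Delta f)^2-\kappa^4f^2+\operatorname{div}Y&\le P^2(p_2E_2+p_3E_3+p_4E_4)\\
&\le-\tfrac54P^2s\,\big(\tfrac12p_2+p_3+p_4\big)=-\tfrac54P^2s(1-a).
\end{aligned}$$
The integral of $\operatorname{div}Y$ is zero, and $a\le1$. □

**Note 6:** Multiplying the eigenvalue equation by $\phi^3$ gives
$$\int_\Omega\phi^2|\nabla\phi|^2=\frac13\int_\Omega\phi^4.\tag{13}$$
The choice $F=\sin t\cos t$ in (11) gives $\int_\Omega(\phi^4-|\nabla\phi|^4)=2J$. Together these imply that
$$\|\Delta(\phi^2)\|_2^2=\tfrac{16}3\|\phi^2\|_2^2-8J,$$
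which proves the first inequality of (1). The improvement in the constant is therefore due to the factor $G$. □

## 5. Lower Bound on the Remainder

Owen's lower bound rests on the positivity of a tensor product, one of whose factors is $-d^2/dx^2-\pi^2$ on the unit interval. The next lemma is the analogous statement for $J$. The other factor is replaced by a non-negative, divergence free matrix field.

**Lemma 7:** *If $\Omega$ has width $w_1$ in the $x_1$ direction, then*
$$J\ge\frac{\pi^2}{w_1^2}\int_\Omega\phi^2\big(|\nabla\phi|^2-(\partial_1\phi)^2\big).$$
*Consequently $J\ge\dfrac{\pi^2}{6\ell^2}\displaystyle\int_\Omega\phi^4$.*

**Proof:** Let
$$A=(\Delta v)I-D^2v=\sec^2t\,(I-B).$$
This matrix is non-negative, its columns are divergence free, and $J=\int_\Omega\phi^4\,\nabla v\cdot A\nabla v$. Moreover $\phi^4D^2v$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$, so no boundary terms arise below.

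We may assume that $|x_1|\le w_1/2$ on $\Omega$. Let $0<\theta<\pi/w_1$ and $\psi=\theta\tan\theta x_1$, so that $\partial_1\psi-\psi^2=\theta^2$. If $e_1$ is the first coordinate vector, then
$$\begin{aligned}
0&\le\int_\Omega\phi^4\,(2\nabla v-\psi e_1)\cdot A(2\nabla v-\psi e_1)\\
&=4J+\int_\Omega\psi\,\nabla(\phi^4)\cdot Ae_1+\int_\Omega\phi^4\psi^2A_{11}\\
&=4J-\theta^2\int_\Omega\phi^4A_{11}.
\end{aligned}$$
Now $A_{11}=\sum_{j\ge2}\partial_j^2v$ and $\int_\Omega\phi^4\partial_j^2v=4\int_\Omega\phi^2(\partial_j\phi)^2$. The first inequality follows on letting $\theta\to\pi/w_1$.

Apply it in two orthogonal directions in which the width is at most $\ell$, and add. This gives $2J\ge\pi^2\ell^{-2}\int_\Omega\phi^2|\nabla\phi|^2$, and (13) completes the proof. □

**Theorem 8:** *Every bounded convex region in $\mathbb R^N$, $N\ge2$, satisfies*
$$\mu_1\le\frac{c^4}{\pi^4}\,\lambda_1^2-\frac{\lambda_1}{\ell^2}.$$

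**Proof:** The inequality is invariant under scaling. Suppose first that $\partial\Omega$ is smooth and $\lambda_1=1$. By theorem 1 (ii), $\|f\|_2^2\le2.04\int_\Omega\phi^4$. Theorem 5 and lemma 7 then give
$$\mu_1\le\frac{\|\Delta f\|_2^2}{\|f\|_2^2}\le\kappa^4-\frac54\cdot\frac{\pi^2}{12.24\,\ell^2}\le\kappa^4-\frac1{\ell^2}.$$

In general we may assume that $0\in\Omega$, and choose smooth convex regions $\Omega_j$ with $(1-j^{-1})\Omega\subseteq\Omega_j\subseteq\Omega$. Then $\mu_1(\Omega)\le\mu_1(\Omega_j)$, $\ell(\Omega_j)\le\ell(\Omega)$ and $\lambda_1(\Omega_j)\to\lambda_1(\Omega)$. So the inequality passes to the limit. □

## 6. Asymptotic Estimates

Recall that $w$ is the minimal width of $\Omega$, so that $w\le\ell$. The ratio $w/\ell$ is small when $\Omega$ is thin in exactly one direction.

**Theorem 9:** *There are positive constants $a_N$ and $b_N$ such that every bounded convex region in $\mathbb R^N$ satisfies*
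$$a_N\Big(\frac w\ell\Big)^2\le\frac{c^4}{\pi^4}-\frac{\mu_1}{\lambda_1^2}\le b_N\Big(\frac w\ell\Big)^{2/3}.\tag{14}$$
*In particular the supremum of $\mu_1/\lambda_1^2$ over such regions is $c^4/\pi^4$, and it is not attained. A sequence of regions is maximising if and only if $w/\ell\to0$.*

**Proof:** Let the minimal width occur in the $x_N$ direction. The set $\overline\Omega-\overline\Omega$ contains the closed ball of radius $w$. So after a translation $\overline\Omega$ contains $0$ and $(0,\dots,0,w)$, and $\Omega$ lies in the slab $0<x_N<w$.

For $u\in C_c^\infty(\Omega)$ we have $\|\Delta u\|_2\ge\|\partial_N^2u\|_2$. The first eigenvalue of a clamped beam of length $w$ is $c^4w^{-4}$, and hence
$$\mu_1\ge c^4w^{-4}.\tag{15}$$

Let $\Omega'$ be the projection of $\Omega$ onto $\mathbb R^{N-1}$. By the definitions of $w$ and $\ell$, every width of $\Omega'$ is at least $\ell$. Steinhagen's theorem [Ste22] implies that a convex region in $\mathbb R^{N-1}$ with this property contains a ball of radius $\ell/N$. Taking convex combinations with the two points above, we see that
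$$\delta\Omega'\times\big(\delta w,(1-\delta)w\big)\subseteq\Omega\qquad(0<\delta<1/2).$$
Separation of variables now gives
$$\lambda_1\le\frac{\pi^2}{(1-2\delta)^2w^2}+\frac{K_N}{\delta^2\ell^2},$$
where $K_N$ depends only on $N$. Choosing $\delta=\frac14(w/\ell)^{2/3}$ we obtain
$$w^2\lambda_1\le\pi^2+K_N'(w/\ell)^{2/3}.\tag{16}$$

The upper bound in (14) follows from (15) and (16). By theorem 8 the middle expression in (14) is at least $(\lambda_1\ell^2)^{-1}$, so (16) also gives the lower bound, with $a_N=(\pi^2+K_N')^{-1}$. Finally, $w/\ell\to0$ for the boxes $(0,h)^{N-1}\times(0,1)$ as $h\to\infty$. □

Theorem 8 transfers upper bounds from membranes to plates, and loses nothing in the limit of a slab. The following is an example.

**Corollary 10:** *Every bounded convex region satisfies*
$$\mu_1<\frac{c^4}{16}\Big(\frac{|\partial\Omega|}{|\Omega|}\Big)^4,$$
*and the constant is the best possible in every dimension.*

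**Proof:** Convex regions satisfy $\lambda_1\le\frac14\pi^2(|\partial\Omega|/|\Omega|)^2$. This is due to Pólya [Pól60] in the plane and to Joó and Stachó [JS82] in general. Substitute it into $\mu_1<\kappa^4\lambda_1^2$. For the boxes above, $|\partial\Omega|/|\Omega|\to2$, while $\mu_1\ge c^4$ by (15). □

**Note 11:** For the rectangle $[0,h]\times[0,1]$, formula (2) gives
$$\frac{c^4}{\pi^4}\lambda_1^2-\mu_1=2c^2(c^2-d\pi^2)h^{-2}+O(h^{-3}),$$
and $\ell$ is comparable with $h$. The remainder in theorem 8 therefore has the correct order, although we have not optimised its coefficient.

We have not determined the best constant in the second inequality of (1). The lowest buckling mode of a slab oscillates along the slab, so a sharp test function would also have to select a direction of oscillation. □

## 7. Appendix

**Proof of theorem 1 (iii):** We use (5) and theorem 1 (ii) throughout. Since $g=(1-s)G$ and $G\ge1$,
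$$\kappa^4g^2\ge5.13(1-s)^2.$$
Also, if $|L|\le Gq$ with $0\le q\le\kappa^2(1-s)$, then
$$L^2-\kappa^4g^2\le G^2\big(q^2-\kappa^4(1-s)^2\big)\le q^2-\kappa^4(1-s)^2.\tag{17}$$
The bounds on $M$ give
$$D_2\le9.88s-19.41s^2,\qquad D_3\le\sigma+\tfrac23\sigma s-19.38s^2.$$

*The function $E_3$ where $L_3\le0$.* Since $\dot G\cos t\ge(2-\rho)(1-s)G$, we have $|L_3|\le Gq$ with $q=\rho(1-s)-2s$. Here $0\le q\le\kappa^2(1-s)$, so (17) gives
$$L_3^2-\kappa^4g^2\le-\sigma(1-s)^2-4\rho s(1-s)+4s^2.$$
The constant terms cancel on adding $D_3$, and
$$E_3\le\big(\tfrac83\sigma-4\rho\big)s+(4\rho-\sigma-15.38)s^2\le-1.26s.$$

*The function $E_3$ where $L_3>0$.* With $z=\cos t$,
$$L_3/G\le2-4z^2+0.6z\le2.1(1-z^2)=2.1s,$$
because $1.9z^2-0.6z+0.1$ has no real root. Hence $L_3^2\le9s^2$. Using $D_3\le2.13+1.42s-19.38s^2$ we obtain
$$E_3+\tfrac54s\le-3+12.93s-15.51s^2.$$
This is negative, since $12.93^2<168<4\cdot3\cdot15.51$.

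For the remaining two functions we use the bounds
$$3.4s-2\le L_j/G\le4s-2\qquad(j=2,4).$$

*The functions $E_j$, $j=2,4$, where $L_j\le0$.* We may take $q=2-3.4s\le2(1-s)$ in (17), and this gives
$$L_j^2-\kappa^4g^2\le(2-3.4s)^2-5.13(1-s)^2=-1.13-3.34s+6.43s^2.$$
In the respective cases it follows that
$$E_2+\tfrac58s\le-1.13+7.165s-12.98s^2,$$
$$E_4+\tfrac54s\le-1.13+3.91s-17.57s^2.$$
Both are negative, since $7.165^2<52<4\cdot1.13\cdot12.98$ and $3.91^2<16<4\cdot1.13\cdot17.57$.

*The functions $E_j$, $j=2,4$, where $L_j>0$.* Here $s>1/2$ and $L_j^2\le8.16(2s-1)^2$. For $j=2$,
$$E_2\le8.16(2s-1)^2-5.13(1-s)^2+9.88s-19.41s^2=3.03-12.5s+8.1s^2.$$
The right hand side is convex, and equals $-1.195$ at $s=1/2$ and $-1.37$ at $s=1$. So it is less than $-\frac58s$ between these points. For $j=4$, since $2s-1\le s$,
$$E_4\le8.16s^2+6s-24s^2=s(6-15.84s)\le-1.92s.\qquad\square$$
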